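# Gaussian optimality of Blackwell redundancy and union information from data processing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolchinsky (2026) proved that Gaussian channels attain the Blackwell redundancy and the Blackwell union information of Gaussian sources. The difficult part is the upper bound on redundancy. His proof of it rests on three inequalities for Fisher information matrices, one of which is a form of the Gaussian logarithmic Sobolev inequality. We prove this bound in under a page from the chain rule, data processing, lower semicontinuity and the first-derivative test. One argument covers nonsingular sources, singular sources and infinite redundancy. We then deduce the whole theorem, including the output dimensions.

## 1. The theorem

Let $Y\in\mathbb R^d$ be a nondegenerate Gaussian target. After an affine change of variables, $Y\sim\mathcal N(0,\mathbf I)$. Each source $X_i\in\mathbb R^{d_i}$, $1\le i\le n$, is jointly Gaussian with $Y$. Its posterior covariance $C_i=\operatorname{Cov}(Y\mid X_i)$ satisfies $0\preceq C_i\preceq\mathbf I$ and may be singular. Here $\preceq$ is the Loewner order. We write $|S|$ for the determinant and set $-\ln 0=+\infty$.

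For channels $A,B$ with input $Y$, write $A\sqsubseteq B$ if $A$ is a garbling of $B$. The pairs $(Y,A)$ and $(Y,B)$ can then be coupled into a Markov chain $Y-B-A$. The *Blackwell redundancy* and *union information* [2] are

$$
I_\cap=\sup_{Q:\ Q\sqsubseteq X_i\ \forall i} I(Y;Q),
\qquad
I_\cup=\inf_{Q:\ X_i\sqsubseteq Q\ \forall i} I(Y;Q),
$$

where $Q$ ranges over channels with arbitrary output spaces. Define the nonempty compact sets

$$
\mathcal R=\{R: C_i\preceq R\preceq \mathbf I\ \ \forall i\},
\qquad
\mathcal W=\{W: 0\preceq W\preceq C_i\ \ \forall i\}.
$$

**Theorem** (Kolchinsky [1, Theorems 2 and 3]).

**(a)** $I_\cap=\max_{R\in\mathcal R}\big(-\tfrac12\ln|R|\big)$. It is attained by a Gaussian channel of output dimension
$$d_\cap=\dim\bigcap_i\operatorname{range}(\mathbf I-C_i)\le\min\big(d,\min_i d_i\big).$$

**(b)** $I_\cup=\min_{W\in\mathcal W}\big(-\tfrac12\ln|W|\big)$. It is attained by a Gaussian channel of output dimension
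$$d_\cup=\dim\operatorname{range}\sum_i(\mathbf I-C_i)\le\min\Big(d,\sum_i d_i\Big).$$

### Previous work

The comparison of two Gaussian channels is classical [3], and Barrett [4] treated scalar targets with two sources. For two sources, Gaussian optimality of union information, in its equivalent BROJA form, is due to Zhao et al. [5]. A closed form for that case appears in [1] and in Sheelo, Golan and Pakman [6]. These results do not give (a).

The two parts differ in difficulty. Part (b) needs an upper bound on $h(Y\mid Q)$, which the Gaussian maximum-entropy property supplies. Part (a) needs a lower bound on $h(Y\mid Q)$ that combines the constraints of all the sources.

To my knowledge, the only previous proof of (a) is the one in [1]. It averages the Fisher information matrices $\mathcal J(P_{Y|Q=q})$, a technique also used for broadcast channels [7]. It then invokes:

1. convexity of the Fisher information matrix under mixtures;
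2. the matrix Cramér–Rao inequality;
3. Dembo's determinant form [8] of Stam's inequality, $h(P)\ge\frac12\ln|2\pi e\,\mathcal J(P)^{-1}|$, which is equivalent to the Gaussian logarithmic Sobolev inequality;
4. concavity of $\ln|\cdot|$.

This settles the case $C_i\succ0$. Singular $C_i$ need a second argument, by smoothing and lower semicontinuity. Infinite redundancy is treated as a third case.

### What is new

The contribution is the proof of the upper bound in (a), in Section 2. It uses none of items 1–4 and has no case distinction. It does not replace them by the entropy power inequality, de Bruijn's identity or the I-MMSE formula. The only functions it differentiates are explicit functions of a matrix.

Besides the mutual information of a Gaussian pair, it uses three textbook facts [9]:

- the chain rule for mutual information;
- the data processing inequality, with or without conditioning;
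- lower semicontinuity: if $P_t\to P$ and $P_t'\to P'$ weakly on $\mathbb R^d$, then $D(P\Vert P')\le\liminf D(P_t\Vert P'_t)$.

Sections 3 and 4 contain the easy parts of the theorem. They condense the arguments of [1] and are included so that nothing is imported from that paper. Section 5 shows that the new proof also gives the non-Gaussian extension in [1], with one hypothesis removed.

**The idea.** Add Gaussian noise of covariance $S$ to $Y$, and regard the conditional entropy given $Q$ as a function $\varphi(S)$. Suitably normalized, $\varphi(S)=\ln|R+S|$ when $Q$ is a Gaussian channel with posterior covariance $R$. So $R$ can be read off from the gradient $(R+S)^{-1}$. For a general $Q$, we touch $\varphi$ from below with an explicit function and read off $R$ from the gradient of that function. Data processing forces $R\in\mathcal R$.

Gaussian perturbation goes back to Stam [10]. Rioul [11] used mutual information in place of Fisher information to prove entropy power inequalities. Differentiating a touching function is the basic device of viscosity solutions [12]. Our touching function is suggested by Minkowski's determinant inequality, according to which $d\ln(c+|S|^{1/d})$ is the lower envelope of the functions $\ln|R+S|$ with $R\succ0$ and $|R|=c^d$. None of these results is used in the proof.

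## 2. The upper bound on redundancy

Throughout, $N_S$ denotes a $\mathcal N(0,S)$ vector independent of the variables already introduced. Let $R_*$ minimize the determinant on $\mathcal R$.

**Proposition 1.** If $Q\sqsubseteq X_i$ for all $i$, then $I(Y;Q)\le-\frac12\ln|R_*|$.

**Proof.** For $S\succ0$, put $Y_S=Y+N_S$ and

$$
\varphi(S)=\ln|\mathbf I+S|-2I(Y_S;Q).
$$

*Step 1: data processing.* Fix $i$ and couple $Y-X_i-Q$. By the chain rule,

$$
I(Y_S;Q)+I(Y_S;X_i\mid Q)=I(Y_S;X_i)=\tfrac12\ln|\mathbf I+S|-\tfrac12\ln|C_i+S|.
$$

So all these terms are finite, and

$$
\varphi(S)=\ln|C_i+S|+2I(Y_S;X_i\mid Q)\ \ge\ \ln|S|. \tag{1}
$$

For $H\succeq0$ we may take $Y_{S+H}=Y_S+N_H$. Hence neither $I(Y_S;Q)$ nor $I(Y_S;X_i\mid Q)$ increases when $S$ is replaced by $S+H$. The two expressions for $\varphi$ therefore give

$$
\ln\frac{|\mathbf I+S+H|}{|\mathbf I+S|}\ \le\ \varphi(S+H)-\varphi(S)\ \le\ \ln\frac{|C_i+S+H|}{|C_i+S|}. \tag{2}
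$$

In particular, $\varphi$ is increasing and $\varphi(S+t\mathbf I)-\varphi(S-t\mathbf I)\to0$ as $t\downarrow0$. Thus $\varphi$ is continuous.

*Step 2: a touching function.* Suppose that $I(Y;Q)>-\frac12\ln|R_*|$. Then $c=|R_*|^{1/d}$ is positive. Apply lower semicontinuity and Fatou's lemma to $I(Y_S;Q)=\mathbb E\,D(P_{Y_S|Q}\Vert P_{Y_S})$. This gives

$$
\limsup_{t\downarrow0}\varphi(t\mathbf I)\le-2I(Y;Q)<d\ln c .
$$

So there are $S_0\succ0$ and $\varepsilon>0$ with $\varphi(S_0)+\varepsilon\operatorname{tr}S_0^{-1}<d\ln c$. Define

$$
\psi(S)=d\ln\big(c+|S|^{1/d}\big)-\varepsilon\operatorname{tr}S^{-1},
\qquad
\delta=\psi(S_0)-\varphi(S_0)>0.
$$

The function $\varphi-\psi$ attains its minimum on $\{S\succ0\}$. Indeed, if $\varphi(S)-\psi(S)\le-\delta$, then (1) gives

$$
\delta+\varepsilon\operatorname{tr}S^{-1}\ \le\ d\ln\big(1+c|S|^{-1/d}\big)\ \le\ d\ln\big(1+c\operatorname{tr}S^{-1}\big).
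$$

Comparing the outer terms bounds $\operatorname{tr}S^{-1}$ from above, and the first inequality bounds $|S|$ from above. Together these confine the eigenvalues of $S$ to a compact subinterval of $(0,\infty)$.

*Step 3: the first-derivative test.* Let $S$ be a minimizer, let $s=|S|^{1/d}$, and put

$$
\Gamma=\nabla\psi(S)=\frac{s}{c+s}\,S^{-1}+\varepsilon S^{-2}. \tag{3}
$$

For $H=vv^\top$ and small $t>0$, minimality and (2) give

$$
\begin{aligned}
\psi(S+tH)-\psi(S)&\le\varphi(S+tH)-\varphi(S)\le\ln\frac{|C_i+S+tH|}{|C_i+S|},\\[2pt]
\psi(S)-\psi(S-tH)&\ge\varphi(S)-\varphi(S-tH)\ge\ln\frac{|\mathbf I+S|}{|\mathbf I+S-tH|}.
\end{aligned}
$$

Divide by $t$ and let $t\downarrow0$. Since $v$ is arbitrary,

$$
(\mathbf I+S)^{-1}\preceq\Gamma\preceq(C_i+S)^{-1}\qquad\text{for all } i.
$$

Inversion reverses the Loewner order, so $R=\Gamma^{-1}-S$ belongs to $\mathcal R$. But (3) gives $\Gamma^{-1}\prec(1+c/s)S$. Hence $0\preceq R\prec(c/s)S$, and so $|R|<c^d=|R_*|$. This contradicts the choice of $R_*$. ∎

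## 3. Gaussian channels and the proof of (a)

Say that a channel $A$ *has Gaussian posterior with covariance $C_A$* if $Y=m_A(A)+Z$, where $m_A$ is measurable and $Z\sim\mathcal N(0,C_A)$ is independent of $A$. Each $X_i$ has this property with covariance $C_i$.

**Lemma 2** ([3]; [1, Theorem 1]). Let $A,B$ be Euclidean-valued channels with Gaussian posteriors, for a target of any law. If $C_A\succeq C_B$, then $A\sqsubseteq B$.

**Proof.** Realize $(A,Y)$ by drawing $A$ and setting

$$
V=m_A(A)+N_{C_A-C_B},\qquad Y=V+N_{C_B}.
$$

Then $Y-V-A$ is a Markov chain. Adding independent $\mathcal N(0,C_B)$ noise to either $V$ or $m_B(B)$ produces the law of $Y$. Gaussian characteristic functions do not vanish, so $V$ and $m_B(B)$ have the same law. Hence $(V,Y)$ and $(m_B(B),Y)$ have the same law, and $A\sqsubseteq m_B(B)\sqsubseteq B$. ∎

Given $0\preceq R\preceq\mathbf I$ and any $k\ge\operatorname{rank}(\mathbf I-R)$, write $\mathbf I-R=LL^\top$ with $L\in\mathbb R^{d\times k}$. The joint law

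$$
G_R\sim\mathcal N(0,\mathbf I_k),\qquad Y=LG_R+N_R
$$

has $Y\sim\mathcal N(0,\mathbf I)$. It defines a Gaussian channel $G_R$ with output dimension $k$, posterior covariance $R$, and $I(Y;G_R)=-\frac12\ln|R|$.

**Proof of (a).** By Lemma 2, $G_{R_*}\sqsubseteq X_i$ for all $i$. By Proposition 1, this channel is optimal. Since $0\preceq\mathbf I-R_*\preceq\mathbf I-C_i$, the range of $\mathbf I-R_*$ lies in the range of every $\mathbf I-C_i$. So we may take $k=d_\cap$.

Finally, $\mathbf I-C_i$ is the covariance of $\mathbb E[Y\mid X_i]$, an affine function of $X_i$. Its rank is therefore at most $d_i$. This gives the stated bounds on both $d_\cap$ and $d_\cup$. ∎

## 4. Proof of (b)

Let $P$ be the orthogonal projection onto $\mathcal U=\operatorname{range}\sum_i(\mathbf I-C_i)$. This space contains the range of each $\mathbf I-C_i$, so $C_i=PC_iP+\mathbf I-P$. The compact set

$$
\mathcal W_0=\{W\in\mathcal W:\operatorname{range}(\mathbf I-W)\subseteq\mathcal U\}
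$$

thus contains $\mathbf I-P$. Let $W_*$ maximize the determinant on $\mathcal W_0$.

Suppose that $X_i\sqsubseteq Q$ for all $i$ and that $I(Y;Q)<\infty$. Put $E=Y-\mathbb E[Y\mid Q]$. In the coupling $Y-Q-X_i$, the error $E$ is orthogonal to all square-integrable functions of $(Q,X_i)$. Hence

$$
C_i=\operatorname{Cov}E+\operatorname{Cov}\big(\mathbb E[Y\mid Q]-\mathbb E[Y\mid X_i]\big)\succeq\operatorname{Cov}E. \tag{4}
$$

It follows that $W=\operatorname{Cov}(PE)+\mathbf I-P$ lies in $\mathcal W_0$. Conditioning reduces entropy, and Gaussians maximize entropy at fixed covariance. With entropies taken on $\mathcal U$, these two facts give

$$
I(Y;Q)\ge I(PY;Q)=h(PY)-h(PE\mid Q)\ge-\tfrac12\ln|W|\ge-\tfrac12\ln|W_*|.
$$

Conversely, Lemma 2 gives $X_i\sqsubseteq G_W$ for all $i$ and all $W\in\mathcal W$. Therefore

$$
-\tfrac12\ln|W_*|\ \le\ I_\cup\ \le\ \min_{W\in\mathcal W}\big(-\tfrac12\ln|W|\big)\ \le\ -\tfrac12\ln|W_*|.
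$$

So $G_{W_*}$ is optimal, and we may take $k=d_\cup$ because $W_*\in\mathcal W_0$. This completes the proof of the theorem. ∎

## 5. Non-Gaussian targets

Now let $Y$ have any law with mean zero and covariance $\mathbf I$, and put $\Delta=D(P_Y\Vert\mathcal N(0,\mathbf I))$. Assume only that each $X_i$ has Gaussian posterior with covariance $C_i$, say $Y=m_i(X_i)+Z_i$.

**Proposition 3.** We have $I_\cap+\Delta\le\max_{R\in\mathcal R}(-\frac12\ln|R|)$, with equality if $Y$ is Gaussian. If every $C_i\succ0$, then $I_\cup+\Delta=\min_{W\in\mathcal W}(-\frac12\ln|W|)$.

This recovers [1, Propositions 1 and 2]. There, the redundancy bound includes the term $\Delta$ only when all $C_i$ are nonsingular.

**Proof.** In Section 2, replace $I(Y_S;A)$, for $A=Q$ and $A=X_i$, by

$$
\tilde I_S(A)=\mathbb E\,D\big(P_{Y_S|A}\,\Vert\,\mathcal N(0,\mathbf I+S)\big)=I(Y_S;A)+D\big(P_{Y_S}\Vert\,\mathcal N(0,\mathbf I+S)\big).
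$$

The four properties used in that proof persist:

- $2\tilde I_S(X_i)=\ln|\mathbf I+S|-\ln|C_i+S|$. This follows from the formula for the divergence between Gaussians and $\mathbb E[m_i(X_i)m_i(X_i)^\top]=\mathbf I-C_i$.
- $\tilde I_S(X_i)-\tilde I_S(Q)=I(Y_S;X_i\mid Q)$.
- $\tilde I_S(Q)$ is nonincreasing in $S$, by data processing for relative entropy.
- $\liminf_{t\downarrow0}\tilde I_{t\mathbf I}(Q)\ge I(Y;Q)+\Delta$, by lower semicontinuity and Fatou's lemma.

Steps 1–3 now give $I(Y;Q)+\Delta\le-\frac12\ln|R_*|$. If $Y$ is Gaussian, $G_{R_*}$ attains this bound, as before.

For the union, $h(Y)$ and $\Delta$ are finite because $C_1\succ0$. If $Q$ is admissible and $I(Y;Q)<\infty$, then (4) gives $\operatorname{Cov}E\in\mathcal W$, and

$$
I(Y;Q)+\Delta=\tfrac d2\ln(2\pi e)-h(E\mid Q)\ge-\tfrac12\ln|\operatorname{Cov}E|.
$$

Conversely, for $W\in\mathcal W$, realize $Y=V+N_W$ with $V=m_1(X_1)+N_{C_1-W}$. Then $V$ has Gaussian posterior with covariance $W$. It is admissible by Lemma 2, and $I(Y;V)+\Delta=-\frac12\ln|W|$. ∎
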